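\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pic{\mathrm{Pic}}
\newcommand\Num{\mathrm{Num}}
\newcommand\N{\mathrm{N}}
\newcommand\Eff{\mathrm{Eff}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\SAmp{\mathrm{SAmp}}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\Cone{\mathbb R_{\geq 0}}

\title[Negative curves on surfaces with $p_g=0$]{Infinitely many negative curves on \\ surfaces of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

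\begin{document}

\begin{abstract}
For each value $1\leq K^2\leq 6$ we construct minimal surfaces of general type with $p_g=0$ containing infinitely many negative curves. For $K^2=6$ we determine the cones of divisors completely: the negative curves form the Apollonian circle packing.
\end{abstract}
\maketitle

\section*{Introduction}

Mori dream spaces, introduced by Hu and Keel \cite{HK00}, are the varieties with finitely generated Cox ring. In dimension two the condition has two parts: the effective cone is rational polyhedral, and every nef divisor is semiample. In particular a Mori dream surface has only finitely many \textit{negative curves}, that is, irreducible curves with negative self-intersection. Minimal surfaces of general type with $p_g=0$ are regular and have Picard number $10-K^2\leq 9$, like del Pezzo surfaces, so one may hope that they share these finiteness properties. Keum and Lee \cite{KL19} verified this for many classical examples and asked whether it can fail. Their work and that of Frapporti and Lee \cite{FL22} show that all surfaces isogenous to a product with $p_g=0$ are Mori dream surfaces.

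Two kinds of counterexamples have appeared since. Cascini, Catanese, Chen and Keum \cite{CCCK25} proved that fake quadrics of Shavel type carry nef divisors which are not semiample; these surfaces have no negative curves. Fallucca, Pignatelli and Polizzi \cite{FPP26} proved that the Craighero--Gattazzo surface, which has $K^2=1$, has a non-polyhedral pseudoeffective cone. Their criterion does not tell a round cone from a cone with infinitely many isolated extremal rays. These results therefore leave open whether the number of negative curves is always finite. Moreover, we know of no minimal surface of general type with $p_g=0$ for which a non-polyhedral effective cone has been computed in the literature.

We show that the number of negative curves can be infinite.

\begin{thmA}
For every $d\in\{1,2,3,4,5,6\}$ there is a minimal surface of general type $S$ with $p_g(S)=0$ and $K_S^2=d$ which contains infinitely many negative curves. In particular $\overline{\Eff(S)}$ is not polyhedral and $S$ is not a Mori dream surface.
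\end{thmA}

For $K^2\geq 8$ the Picard number is at most two, so there are at most two negative curves. The only remaining value is $K^2=7$, which we are not able to decide.

For $K^2=6$ we can say much more. Let $V\subset\PP^3$ be the Cayley cubic, with affine equation $x_1^2+x_2^2+x_3^2-x_1x_2x_3=4$. For $a=(a_1,a_2,a_3)\in(\mathbb C\setminus\{\pm2\})^3$ let $S_a$ be the minimal model of the field
\[
\mathbb C(V)\Big(\sqrt{(x_1-a_1)(x_2-2)},\ \sqrt{(x_2-a_2)(x_3-2)},\ \sqrt{(x_3-a_3)(x_1-2)}\Big).
\]

\begin{thmB}
The surface $S_a$ is of general type with $p_g=0$ and $K^2=6$. It is a Mori dream surface if and only if $a\in V$. If $a\notin V$, then $K_{S_a}$ is ample, every nef divisor is semiample, and $\Eff(S_a)$ is generated by the negative curves. These correspond bijectively to the circles of the Apollonian packing.
\end{thmB}

Thus, for surfaces of general type with $p_g=0$, the Mori dream property is not invariant under deformation. For $a\notin V$ it also follows that $S_a$ has fibrations of arbitrarily large genus, and that the number of negative curves of canonical degree at most $T$ has order of magnitude $T^{\delta}$, where $\delta=1.30568\ldots$ is the Hausdorff dimension of the Apollonian gasket.

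The method is as follows. A surface of general type has a finite automorphism group, so we look for the negative curves on a quotient and pull them back. Pulling back negative curves is a standard device when $p_g$ is unrestricted. The difficulty is to keep $p_g=0$ on a cover which is minimal and of general type. Our surfaces are abelian covers of nodal rational surfaces with simple cones, and the infinitely many curves appear on an intermediate double cover $Y$. For $K^2\leq5$ we arrange that an elliptic curve splits in $Y$ into two curves with non-torsion normal bundles of degree zero. We then argue as Castravet, Laface, Tevelev and Ugaglia \cite{CLTU23} do for their elliptic pairs. For $K^2=6$ the surface $Y$ is an Enriques surface with six nodes and the same Picard number as $S_a$, and we show that the Apollonian group acts on it.

Apollonian packings were found earlier in the Picard lattices of surfaces with infinite automorphism group by Dolgachev \cite{Dol16} and Baragar \cite{Bar17}; see also \cite{MO15} for related Enriques surfaces. We do not claim that our surfaces are new (see Remarks \ref{rem:GBT} and \ref{rem:KN}).

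Section 1 contains two ways of producing negative curves. In Section 2 we construct the surfaces and compute their invariants. In Section 3 we study the Enriques quotient of $S_a$ and prove the two theorems.

\medskip
\noindent{\bf Notation.} The ground field is $\mathbb C$. Surfaces are normal and projective with at worst canonical singularities; in particular they are $\mathbb Q$-factorial and Gorenstein. A \textit{node} is a singularity of type $A_1$. We write $\sim$ for linear and $\equiv$ for numerical equivalence, $\N^1(Y)$ for the space of real divisor classes modulo $\equiv$, and $\rho(Y)$ for its dimension. The cyclic group of order $n$ is $\mathbb Z_n$. Root lattices are negative definite.

\section{Cones of divisors on surfaces}

We begin with the general facts about cones that we need.

\begin{definition}
For a surface $Y$, the cones $\Eff(Y)$, $\Nef(Y)$ and $\SAmp(Y)$ in $\N^1(Y)$ are respectively the convex cone spanned by the curves, its dual, and the convex cone spanned by the semiample divisors.
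\end{definition}

\begin{theorem}[{\cite[Corollary 2.6]{AHL10}}]\label{thm:AHL}
A surface $Y$ with $q(Y)=0$ is a Mori dream surface if and only if $\Eff(Y)$ is rational polyhedral and $\Nef(Y)=\SAmp(Y)$.
\end{theorem}

The negative curves correspond bijectively to the extremal rays of $\overline{\Eff(Y)}$ spanned by classes of negative square (see \cite[II.4.12]{Kol96}). So if there are infinitely many of them, this cone is not polyhedral and $Y$ is not a Mori dream surface.

\begin{lemma}\label{lem:transfer}
Let $\pi\colon S\to Y$ be a surjective morphism of surfaces.
\begin{itemize}
\item[a)] Every irreducible curve mapping onto a negative curve of $Y$ is negative.
\item[b)] Assume that $\rho(S)=\rho(Y)$ and $q(S)=0$. Then $\pi^*$ identifies the effective cones and the nef cones of $Y$ and $S$, and $C\mapsto\pi^{-1}(C)$ is a bijection between their negative curves. If every nef divisor on $Y$ is semiample, the same holds on $S$.
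\end{itemize}
\end{lemma}

\begin{proof}
a) If $C^2<0$, there is a class $H$ on $Y$ with $H^2>0$ and $H.C=0$. A curve mapping onto $C$ is orthogonal to $\pi^*H$, so it is negative by the Hodge index theorem.

b) The maps $\pi^*$ and $\pi_*$ are inverse to each other up to the factor $\deg\pi$, and both preserve effectivity. Hence the effective cones correspond, and so do their duals. No curve is contracted by $\pi$, and an irreducible curve is negative exactly when its image is. Two curves with the same negative image have proportional classes, so they have negative intersection and coincide. Finally, since $q(S)=0$, a multiple of any nef divisor on $S$ is linearly equivalent to the pull-back of a nef divisor on $Y$.
\end{proof}

\subsection{Elliptic curves with non-torsion normal bundle}

The next statement is a version of the non-polyhedrality criterion for elliptic pairs in \cite{CLTU23}. We prove it in the form in which we use it.

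\begin{proposition}\label{prop:elliptic}
Let $Y$ be a surface with $q(Y)=0$ and $\rho(Y)+K_Y^2\geq3$. Suppose that the smooth locus of $Y$ contains a smooth elliptic curve $A$ such that $\OO_A(A)$ has degree zero and is not torsion. Then $Y$ contains infinitely many negative curves.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq:star}
\text{the class of $A$ is not a real linear combination of curves disjoint from $A$.}
\end{equation}
Otherwise it would be a rational combination of such curves. As $q(Y)=0$, a multiple of $A$ would be linearly equivalent to a divisor disjoint from $A$, and $\OO_A(A)$ would be torsion.

\textit{Step 1: reduction to the case $K_Y\sim-A$.}
Since $H^1(K_Y)=0$, the restriction map from $H^0(K_Y+A)$ to $H^0(K_A)=\mathbb C$ is onto. Hence $K_Y+A\sim\Delta$ with $\Delta$ effective and disjoint from $A$. If $\Delta\neq0$, then $\Delta^2<0$ by \eqref{eq:star} and the Hodge index theorem. Some component $C$ of $\Delta$ then has $K_Y.C=\Delta.C<0$, and so $C^2<0$.

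Contract $C$. The new surface has canonical singularities and $q=0$, and it is unchanged near $A$. The Picard number drops by one and the integer $K^2$ strictly increases, so the hypotheses are preserved. After finitely many steps $\Delta=0$. By Lemma \ref{lem:transfer} a) we may therefore assume that $K_Y\sim-A$, and then $\rho(Y)\geq3$.

\textit{Step 2.} Suppose that $Y$ has finitely many negative curves. Call $C_1,\dots,C_r$ those disjoint from $A$, and $C'_1,\dots,C'_s$ the others. As $-K_Y$ is nef, the cone theorem says that $\overline{\Eff(Y)}$ is generated by its face in $A^\perp$ and by the $K_Y$-negative extremal rays. The latter are spanned by negative curves, because $\rho(Y)\geq3$. An extremal ray in $A^\perp$ is spanned by $A$ or by a class of negative square. Therefore
\[
\overline{\Eff(Y)}=\Cone\langle A,C_1,\dots,C_r\rangle+\Cone\langle C'_1,\dots,C'_s\rangle .
\]

Take $w\in A^\perp$, an ample class $H$, and $c>0$ with $w^2+2c\,A.H>0$. For small $\epsilon>0$ the class $A+\epsilon w+c\epsilon^2H$ has positive square and positive degree. It is thus a sum $\eta_\epsilon+\eta'_\epsilon$ of elements of the two cones on the right. Since $A.\eta'_\epsilon=O(\epsilon^2)$ and $A.C'_i>0$ for all $i$, we have $\eta'_\epsilon=O(\epsilon^2)$. So $w=\lim(\eta_\epsilon-A)/\epsilon$. Finitely generated cones are closed, whence
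\[
A^\perp=\mathbb RA+\Cone\langle C_1,\dots,C_r\rangle .
\]
As $\dim A^\perp\geq2$, we have $r\geq1$. Writing $-C_1$ in this form, we find a non-zero effective combination of the $C_i$ which is numerically a multiple of $A$. This contradicts \eqref{eq:star}.
\end{proof}

\section{Abelian covers of nodal surfaces}

Let $Z$ be a rational surface whose only singularities are nodes, and let $\pi\colon X\to Z$ be its normalization in a Galois extension with group $\mathbb Z_2^r$. We assume that the reduced branch curve $B$ avoids the nodes. The following facts are standard (see \cite{Par91} for the theory over the smooth locus).

\begin{itemize}
\item[i)] Each non-trivial character $\chi$ defines a double cover of $Z$, branched on a curve $B_\chi\leq B$, and a Weil divisor $L_\chi$ with $2L_\chi\sim B_\chi$. One has
\[
\pi_*\OO_X=\OO_Z\oplus\bigoplus_{\chi\neq1}\OO_Z(-L_\chi),\qquad 2K_X\sim\pi^*(2K_Z+B).
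\]
By duality, $p_g(X)=q(X)=0$ if all the cohomology groups of all the divisors $K_Z+L_\chi$ vanish.
\item[ii)] The cover $X$ is smooth over the smooth points of $B$, and over a transversal crossing of two components with different inertia groups. A double cover has a node over each transversal crossing of its branch curve.
\item[iii)] Over a node of $Z$ the cover is \'etale if all the $L_\chi$ are Cartier there. Otherwise it is locally $\mathbb C^2\to\mathbb C^2/{\pm1}$.
\end{itemize}

If a Weil divisor $L$ fails to be Cartier at exactly $m$ nodes, then the Riemann--Roch theorem on the minimal resolution gives
\begin{equation}\label{eq:RR}
\chi(\OO_Z(K_Z+L))=1+\frac{L.(L+K_Z)}2-\frac m4 .
\end{equation}

\subsection{Covers of the Cayley cubic}\label{sec:cayley}

Here indices are taken modulo $3$. The cubic
\[
V\colon\quad x_0(x_1^2+x_2^2+x_3^2)-x_1x_2x_3=4x_0^3
\]
has Picard number $3$ and four nodes. In the chart $x_0=1$ they are the points $(\pm2,\pm2,\pm2)$ with an even number of minus signs. The lines $\ell_i=\{x_0=x_i=0\}$ lie in the smooth locus and satisfy
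\[
\ell_i^2=-1,\qquad \ell_i.\ell_{i+1}=1,\qquad -K_V\sim\ell_1+\ell_2+\ell_3 .
\]
The affine coordinate $x_i$ defines a conic bundle $V\to\PP^1$ with fibre $\ell_{i+1}+\ell_{i+2}$ over $\infty$. Each of the fibres over $\pm2$ is a double line through two nodes, and the remaining fibres are smooth and avoid the nodes. Let $2M_i$ be the fibre over $2$.

Fix $a\in(\mathbb C\setminus\{\pm2\})^3$ and let $C_i$ be the conic $\{x_i=a_i\}$. Then
\[
C_i^2=0,\qquad C_i.C_{i+1}=2,\qquad K_V.C_i=-2 .
\]
The conic $C_i$ meets $\ell_i$ in two distinct points and misses the other two lines at infinity. As a polynomial in $x_{i+2}$, the affine equation of $V$ has discriminant
\begin{equation}\label{eq:disc}
(x_i^2-4)(x_{i+1}^2-4).
\end{equation}
So $C_i$ and $C_{i+1}$ meet transversally in two points. The curve $B=\sum(C_i+\ell_i)$ thus has normal crossings, except for an ordinary triple point at $a$ when $a\in V$.

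Let $\pi\colon X_a\to V$ be the $\mathbb Z_2^3$-cover defined by
\[
y_i^2=(x_i-a_i)(x_{i+1}-2),\qquad i=1,2,3,
\]
and let $S_a$ be its minimal resolution.

\begin{proposition}\label{prop:Sa}
The surface $S_a$ is minimal of general type, with $p_g=0$ and $K^2=6$, and $X_a$ is its canonical model. If $a\notin V$, then $X_a$ is smooth. If $a\in V$, its only singularity is a node over $a$.
\end{proposition}

\begin{proof}
We have
\[
\mathrm{div}(y_i^2)=C_i+2M_{i+1}-\ell_i-\ell_{i+1}-2\ell_{i+2}.
\]
Hence the branch curve is $B$. If $g_i$ changes the sign of $y_i$ only, the inertia groups of $C_i$ and $\ell_i$ are generated by $g_i$ and $g_{i-1}g_i$. These six groups are distinct. The line $M_i$ fails to be Cartier at $(2,2,2)$ and at one other node, which is different for each $i$. Thus the seven characters have the following data, where $m$ is as in \eqref{eq:RR}.
\[
\begin{array}{c|c|c|c|c}
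\chi & B_\chi & B_\chi^2 & K_V.B_\chi & m\\ \hline
y_i & C_i+\ell_i+\ell_{i+1}\sim C_i+C_{i+2} & 4 & -4 & 2\\
y_iy_{i+1} & C_i+C_{i+1}+\ell_i+\ell_{i+2}\sim C_i+2C_{i+1} & 8 & -6 & 2\\
y_1y_2y_3 & C_1+C_2+C_3 & 12 & -6 & 4
\end{array}
\]
In each case $L_\chi\equiv B_\chi/2$ is nef and big, and \eqref{eq:RR} gives Euler characteristic zero. By the Kawamata--Viehweg vanishing theorem $K_V+L_\chi$ has no cohomology, so $p_g(X_a)=q(X_a)=0$.

By ii), iii) and the last row of the table, $X_a$ is smooth except over the triple point $a$, if there is one. There it has a local equation $y_3^2=\alpha y_1^2+\beta y_2^2+(\text{higher order terms})$ with $\alpha\beta\neq0$, which defines a node. Finally $B\sim-3K_V$, so $2K_{X_a}\sim\pi^*(-K_V)$ is ample and $K_{X_a}^2=8\cdot3/4=6$.
\end{proof}

\begin{remark}\label{rem:GBT}
The cubic is parametrized by $x_i=u_i^2+u_i^{-2}$ with $u_1u_2u_3=1$. Hence $X_a$ is a quotient of the hypersurface $u_1u_2u_3=1$ in the product of the three elliptic curves $v_i^2=u_i^2+u_i^{-2}-a_i$, by a free action of $\mathbb Z_2^3$. This is the construction of the generalized Burniat type surfaces of Bauer, Catanese and Frapporti \cite{BCF15}. We shall not use this description.
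\end{remark}

\subsection{Covers of quotients of the quadric}\label{sec:quadric}

Choose integers $(\gamma,n,j)$ as in one of the columns of Table \ref{tab}.

\begin{table}[h!]
\begin{tabular}{c|ccccc}
$\gamma$ & 4 & 4 & 2 & 2 & 4\\
$n$ & 8 & 8 & 4 & 4 & 4\\
$j$ & 1 & 2 & 1 & 2 & 1\\ \hline
$d=4(n-2)/\gamma-j$ & 5 & 4 & 3 & 2 & 1
\end{tabular}
\medskip
\caption{Numerical data of the covers with $K^2=d\leq5$}\label{tab}
\end{table}

Let $E$ be an elliptic curve, $u\colon E\to E/{\pm1}=\PP^1$ the quotient map, and $\tau\in E$ a point of infinite order. The map $z\mapsto(u(z),u(z+\tau))$ is birational onto a curve of bidegree $(2,2)$ in $P=\PP^1\times\PP^1$. That curve has arithmetic genus one, so the map is an embedding, and we regard $E$ as a curve in $P$. Then
\begin{equation}\label{eq:nontorsion}
\OO(-1,1)|_E\cong\OO_E\big(2[-\tau]-2[0]\big)\quad\text{is not torsion.}
\end{equation}

Let $\Gamma\subseteq E[2]$ be a subgroup of order $\gamma$. It acts on $E$ by translations, hence faithfully on $\PP^1$, and diagonally on $P$. Every non-trivial element has four fixed points on $P$, none of them on $E$. The quotient $Q=P/\Gamma$ is rational, with four nodes if $\gamma=2$ and six if $\gamma=4$. The image $D=E/\Gamma$ is a smooth elliptic curve in the smooth locus of $Q$. Put $s=4/\gamma$, so that $D^2=2s$.

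Weil divisor classes on $Q$ correspond to $\Gamma$-linearized line bundles on $P$, and their cohomology is the invariant part of the cohomology on $P$. We say that a class has \textit{type} $(b,c)$ if the line bundle is $\OO(b,c)$. For instance $K_Q$ has type $(-2,-2)$.

\begin{lemma}\label{lem:lin}
Let $b,c$ be odd. Then $Q$ has a divisor $L$ of type $(b,c)$. Any such $L$ is Cartier at exactly half of the nodes, and $2L$ is linearly equivalent to every Cartier divisor of type $(2b,2c)$.
\end{lemma}

\begin{proof}
The bundles $\OO(2,0)$, $\OO(0,2)$ and $\OO(1,1)$ have linearizations, coming from the tangent bundles of the factors and from the diagonal. This gives the existence of $L$. If an involution of $\PP^1$ lifts to an involution of a line bundle of odd degree, it acts with opposite signs on the fibres over its two fixed points. Applied to the invariant rulings of $P$, this shows that $L$ is Cartier at half of the nodes. Finally, a Cartier class of type $(0,0)$ is given by a character of $\Gamma$ which is trivial on all stabilizers, so it is trivial.
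\end{proof}

We now choose three curves $B_1,B_2,B_3$ on $Q$.

\smallskip
\textit{The curve $B_1$.} The four fibres of the first projection through the points of $E[2]$ are tangent to $E$, and $\Gamma$ permutes them freely. Their image $B_1$ has type $(4,0)$ and consists of $s$ disjoint smooth rational curves avoiding the nodes. We have $B_1|_D=2\mathfrak t$, where $\mathfrak t=E[2]/\Gamma$ has degree $s$. Fix a divisor $L_2$ of type $(3,1)$. By Lemma \ref{lem:lin}, $2L_2\sim B_1+D$.

\smallskip
\textit{The curve $B_3$.} Since $L_2.D=2s$, there is a reduced effective divisor $\mathfrak p$ of degree $s$ on $D$ with
\begin{equation}\label{eq:contact}
L_2|_D\sim\mathfrak t+\mathfrak p,\qquad\text{and then}\qquad D|_D\sim2\mathfrak p .
\end{equation}
We can take $\mathfrak p$ disjoint from $\mathfrak t$. Indeed, for $s=2$ it moves in a pencil without base points. For $s=1$ the equality $\mathfrak p=\mathfrak t$ would give $D|_D\sim B_1|_D$, against \eqref{eq:nontorsion}.

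As $q(Q)=0$, there is a pencil in $|D|$ which contains $D$ and whose other members cut $2\mathfrak p$ on $D$. Its general member $B_3$ avoids the nodes. It is smooth by Bertini's theorem, because $D$ is smooth at the base points, and it is connected because it is ample. The pencil has no base points on $B_1$, so $B_3$ meets $B_1$ transversally in $2s$ points, none of which is on $D$.

A general $B_3$ also has the following property:
\begin{itemize}
\item[$(*)$] for each $p\in B_1\cap B_3$, the fibre through $p$ of the second projection $Q\to\PP^1/\Gamma$ is smooth, avoids the nodes, and meets $B_3$ transversally in $p$ and in one other point, which is not on $B_1$.
\end{itemize}
This is an open condition in the pencil, so it suffices to check it for the member $D$. There $p$ lifts to a point $z\in E[2]$. The point $u(z+\tau)$ has trivial stabilizer, since the fixed points of $\Gamma$ on $\PP^1$ are images of torsion points. The fibre over it meets $E$ in $z$ and $-z-2\tau$, and the latter is not in $E[2]$. This proves $(*)$.

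\smallskip
\textit{The curve $B_2$.} In all cases $j\leq n/\gamma$ and $j\leq 2s$. Let $B_2$ be the union of $n/\gamma$ fibres of the second projection, of which $j$ pass through points of $B_1\cap B_3$ and the others are general. It has type $(0,n)$. By $(*)$, the curve $B=B_1+B_2+B_3$ has normal crossings except at exactly $j$ ordinary triple points, where all three $B_i$ meet.

\smallskip
Choose $L_1$ of type $(1,1+n/2)$, so that $2L_1\sim B_2+B_3$, and put $L_3=L_1+L_2-B_3$. The divisors $K_Q+L_1$, $K_Q+L_2$ and $K_Q+L_3$ have types
\[
(-1,n/2-1),\qquad(1,-1),\qquad(0,n/2-2).
\]
The first two have no cohomology. On $P$ the third has only $H^0$, of dimension $n/2-1<\gamma$. So some character of $\Gamma$ does not occur in this space. After twisting $L_1$ by a suitable character, $K_Q+L_3$ has no cohomology either.

The relations $2L_1\sim B_2+B_3$ and $2L_2\sim B_1+B_3$ define a $\mathbb Z_2^2$-extension of $\mathbb C(Q)$. Let $\varepsilon\colon Z\to Q$ be the blow-up of the $j$ triple points, $X$ the normalization of $Z$ in this extension, and $S$ the minimal resolution of $X$. Let $Y\to Z$ be the intermediate double cover defined by $L_2$.

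\begin{proposition}\label{prop:low}
In this situation:
\begin{itemize}
\item[a)] $S$ is a minimal surface of general type with $p_g=0$ and $K_S^2=d$;
\item[b)] $Y$ satisfies the hypotheses of Proposition \ref{prop:elliptic}.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $G$ be the sum of the exceptional curves of $\varepsilon$. Each $B_i+B_k$ with $i\neq k$ has multiplicity two at the triple points. Hence the branch curve of $X\to Z$ is the sum $\tilde B$ of the strict transforms $\tilde B_i$, and the divisors attached to the three characters are $\tilde L_i=\varepsilon^*L_i-G$. As $K_Z+\tilde L_i=\varepsilon^*(K_Q+L_i)$ has no cohomology, $p_g(X)=q(X)=0$. The curves $\tilde B_i$ have distinct inertia groups, so by ii) and iii) the surface $X$ has at worst nodes.

The divisor $2K_Q+B$ has type $(2,n-2)$. Therefore
\[
2K_Z+\tilde B=\varepsilon^*(2K_Q+B)-G\equiv\tilde B_3+\frac{n-4}{\gamma}\,F_2,
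\]
where $F_2$ is a fibre of the second projection. This class is nef, because $\tilde B_3$ is irreducible and $\tilde B_3^2=2s-j\geq0$. Its square is $4(n-2)/\gamma-j=d$. By i), $K_X$ is nef and $K_X^2=d>0$.

b) The surface $Y$ has one node over each of the $2s-j$ points of $\tilde B_1\cap\tilde B_3$. It has two nodes over each node of $Q$ where $L_2$ is Cartier, and no other singularities. By Lemma \ref{lem:lin} the total is $(2-j)+6$ for $\gamma=4$ and $(4-j)+4$ for $\gamma=2$, that is, $8-j$ in both cases. Since $p_g(Y)=q(Y)=0$, Noether's formula on the minimal resolution gives
\[
\rho(Y)+K_Y^2=10-(8-j)\geq3 .
\]

The blow-up $\varepsilon$ is an isomorphism near $D$. By \eqref{eq:contact}, the equation of $B_1+B_3$ restricts on $D$ to the square of a section of $L_2|_D$ with divisor $\mathfrak t+\mathfrak p$. So the preimage of $D$ in $Y$ is a union $A+A'$ of two curves isomorphic to $D$, with $A'|_A=\mathfrak t+\mathfrak p$. They lie in the smooth locus, because $D$ avoids $B_1\cap B_3$ and the nodes of $Q$. It follows that
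\[
\OO_A(A)\cong\OO_D(D-L_2).
\]
The pull-back of this bundle to $E$ is $\OO(-1,1)|_E$. It has degree zero and is not torsion, by \eqref{eq:nontorsion}.
\end{proof}

\begin{remark}\label{rem:KN}
Lowering $K^2$ by means of triple points is Burniat's device. For $\gamma=2$, the covers without triple points are Keum--Naie surfaces (see \cite{Nai94}). In our argument the triple points have a second role: each of them removes a node from $Y$, and with eight nodes Proposition \ref{prop:elliptic} would not apply.
\end{remark}

\section{Geometry of the Enriques quotient}

We return to the notation of Section \ref{sec:cayley}, and assume that $a\notin V$ until Theorem \ref{thm:B}. Let $Y\to V$ be the double cover defined by $y_1y_2y_3$, and let $\sigma$ be its involution. It is branched on $C_1+C_2+C_3\sim-2K_V$ and on the four nodes. So $K_Y\equiv0$, and the singularities of $Y$ are six nodes, lying over the points of the $C_i\cap C_{i+1}$. As $p_g(Y)=q(Y)=0$, the minimal resolution $W$ of $Y$ is an Enriques surface. Hence
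\[
\rho(Y)=10-6=4=\rho(S_a).
\]
The preimages $R_1,R_2,R_3$ of the lines $\ell_i$ are smooth rational curves in the smooth locus of $Y$, with
\[
R_i^2=-2,\qquad R_i.R_k=2\quad(i\neq k).
\]
We also regard them as curves on $W$. Let $N_1,\dots,N_6$ be the exceptional curves of $W\to Y$, numbered so that $N_5,N_6$ lie over $C_1\cap C_2$.

\begin{lemma}\label{lem:fibres}
The function $x_3$ defines a genus one fibration on $W$, whose fibre class $F$ satisfies $F.R_3=4$. Its reducible fibres are:
\begin{itemize}
\item[--] the fibre $R_1+R_2$ over $\infty$;
\item[--] the fibre $2\Theta+N_1+N_2+N_3+N_4$ over $a_3$, where $\Theta$ lies over $C_3$;
\item[--] two fibres with two components each, one containing $N_5$ and the other $N_6$.
\end{itemize}
In particular, the classes $F,R_1,N_1,\dots,N_6$ span the same space as the components of the fibres.
\end{lemma}

\begin{proof}
A general fibre is a double cover of a conic branched at four points, and $F.R_3=2\,C_3.\ell_3=4$. The fibres over $\infty$ and $a_3$ are read off from the branch curve.

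We claim that the fibre of $Y\to\PP^1$ over any other point $c$ is irreducible. If $c\neq\pm2$, then by \eqref{eq:disc} the conic $\{x_3=c\}$ meets $C_1$ transversally in two points with different values of $x_2$. One of them is not on $C_2$, so the cover does not split over the conic. If $c=\pm2$, the fibre of $V$ is supported on a line through a node. The preimage of this line under $\mathbb C^2\to\mathbb C^2/{\pm1}$ has a single branch, so again the cover does not split.

Finally, the two points of $C_1\cap C_2$ have different values of $x_3$. Neither value is $a_3$, because $a\notin V$.
\end{proof}

\begin{lemma}\label{lem:translation}
There is an automorphism $t$ of $Y$ which preserves $\{R_1,R_2\}$ and satisfies $t(R_3).R_3=2$.
\end{lemma}

\begin{proof}
Let $f$ be the primitive class on the ray of $F$ in $\Num(W)\cong U\oplus E_8$. Then $f^\perp/\mathbb Zf\cong E_8$, and $R_1,N_1,\dots,N_6$ are seven mutually orthogonal roots in this lattice. We use two classical facts about $E_8$ (see \cite{CS99}). First, any set of mutually orthogonal roots extends to a set of eight. Second, the subsets of these eight whose sum is divisible by $2$ form the extended Hamming code; in particular any three of the roots lie in such a subset with four elements.

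So there are classes $e,v\in f^\perp$ and an index $k\in\{2,\dots,6\}$ with
\begin{equation}\label{eq:v}
e^2=-2,\qquad e.R_1=e.N_i=0\ \ (1\leq i\leq6),\qquad 2v-(e+R_1+N_1+N_k)\in\mathbb Zf .
\end{equation}
By Lemma \ref{lem:fibres}, $e$ is orthogonal to all components of fibres. Intersecting with $\Theta$ gives $2v.\Theta=1+N_k.\Theta$, so $k\leq4$. Therefore $v.N_5=v.N_6=0$, and $v$ has degree zero on each component of the fibres containing $N_5$ and $N_6$.

Represent $v$ by a line bundle. It restricts to a point of the Jacobian of the generic fibre. Translation by this point extends to an automorphism $t$ of the minimal surface $W$, preserving each fibre. So $t$ preserves the set $\{R_1,R_2\}$. It also preserves $\{N_1,\dots,N_4\}$, the set of reduced components of the fibre over $a_3$.

We check that $t$ preserves $N_5$ and $N_6$. On the K3 cover of $W$ the induced fibration has no multiple fibres, and the fibres lying over those containing $N_5,N_6$ are reduced. \'Etale locally around such a fibre there is a section, and the smooth locus of the fibration is the N\'eron model. A line bundle of degree zero on all components defines a section of the identity component of this model \cite[Theorem 9.5/4]{BLR90}. Translation by it thus preserves every component of the fibre. We conclude that $t$ permutes $N_1,\dots,N_6$, and so descends to $Y$.

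On the generic fibre $R_3$ has degree $4$, so there $t(R_3)\sim R_3+4v$. By \eqref{eq:v}, the class
\[
\Delta=t(R_3)-R_3-2e
\]
is a rational combination of components of fibres. It is orthogonal to $F$ and to all the $N_i$. It is also orthogonal to $R_1$, because $R_3.R_1=R_3.R_2$. Hence $\Delta^2=0$ by Lemma \ref{lem:fibres}, and also $\Delta.e=0$. This gives
\[
-4-2\,t(R_3).R_3=(t(R_3)-R_3)^2=4e^2=-8 .\qedhere
\]
\end{proof}

Put $R_4=t(R_3)$. The four curves $R_1,\dots,R_4$ have square $-2$ and mutual intersections $2$. In particular they form a basis of $\N^1(Y)$.

\begin{definition}
For $i=1,\dots,4$ let $s_i$ be the reflection of $\N^1(Y)$ which fixes $R_k$ for $k\neq i$, namely
\[
s_i(R_i)=2\sum_{k\neq i}R_k-R_i .
\]
The \textit{Apollonian group} is $\mathcal A=\langle s_1,\dots,s_4\rangle$, and we put $\mathcal P=\mathcal A\cdot\{R_1,\dots,R_4\}$.
\end{definition}

The name has the following origin (see \cite{GLMWY05,Dol16}). The isotropic rays of the positive cone form a $2$-sphere. A class $R$ of square $-2$ cuts out on it the disc $\{\xi\mid\xi.R<0\}$, and two such discs are externally tangent when the product of the classes is $2$. So $R_1,\dots,R_4$ give four mutually tangent circles, and $s_i$ replaces the $i$-th one by the other circle tangent to the remaining three. Thus $\mathcal P$ is the set of circles of the Apollonian packing, and in particular it is infinite.

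\begin{proposition}\label{prop:Y}
The negative curves of $Y$ are smooth rational curves in the smooth locus, and their classes are exactly the elements of $\mathcal P$. They generate $\Eff(Y)$. Every nef divisor on $Y$ is semiample.
\end{proposition}

\begin{proof}
We first show that every element of $\mathcal A$ is induced by an automorphism of $Y$. The $\sigma$-invariant part of $\N^1(Y)$ is $\N^1(V)$, which is spanned by $R_1,R_2,R_3$. Hence $\sigma$ acts as $s_4$.

A class of square $-2$ having product $2$ with $R_1,R_2,R_3$ is of the form $R_1+R_2+R_3+w$, with $\sigma(w)=-w$ and $w^2=-8$. So $R_4$ and $\sigma(R_4)$ are the only such classes. The construction of $Y$ is symmetric under cyclic permutations of the indices, so Lemma \ref{lem:translation} applies to each of $x_1,x_2,x_3$. Composing with $\sigma$ if necessary, we find for $i=1,2,3$ an automorphism $t_i$ which maps $\{R_1,R_2,R_3\}$ onto $\{R_1,\dots,R_4\}\setminus\{R_i\}$. Then $t_i\sigma t_i^{-1}$ acts as $s_i$. It follows that every element of $\mathcal P$ is the class of a smooth rational curve in the smooth locus.

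Let $C$ be an irreducible curve. The divisor $h=R_1+\dots+R_4$ is nef, since $h.R_i=4$. It therefore takes non-negative integer values on the orbit $\mathcal A\cdot C$. Choose $g\in\mathcal A$ with $h.g(C)$ minimal, and write $g(C)\equiv\sum c_iR_i$. Then
\[
0\leq h.s_ig(C)-h.g(C)=16c_i\qquad(i=1,\dots,4).
\]
So $C\equiv\sum c_i\,g^{-1}(R_i)$ with $c_i\geq0$, and $\mathcal P$ generates $\Eff(Y)$. If $C^2<0$, then $C.g^{-1}(R_i)<0$ for some $i$, and $C$ is the curve $g^{-1}(R_i)$.

The last assertion holds because nef divisors on an Enriques surface are semiample. Those of positive square are covered by the base point free theorem, and those of square zero are numerically proportional to the fibre of a genus one fibration (see \cite[VIII.17]{BHPV04}).
\end{proof}

Together with Proposition \ref{prop:Sa}, the next result contains Theorem B.

\begin{theorem}\label{thm:B}
If $a\in V$, then $S_a$ is a Mori dream surface. If $a\notin V$, it is not a Mori dream surface, and the following hold.
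\begin{itemize}
\item[a)] The negative curves of $S_a$ are the preimages of the curves of $\mathcal P$, and they generate $\Eff(S_a)$. Three of them have self-intersection $-2$, and all the others have self-intersection $-8$.
\item[b)] Every nef divisor on $S_a$ is semiample, and $S_a$ has fibrations of arbitrarily large genus.
\item[c)] There are constants $c,c'>0$ such that, for large $T$, the number of negative curves $C$ with $K_{S_a}.C\leq T$ lies between $cT^\delta$ and $c'T^\delta$. Here $\delta$ is the Hausdorff dimension of the Apollonian gasket.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $a\in V$, and let $V'$ be the blow-up of $V$ at the smooth point $a$. The system $|-K_{V'}|$ defines the projection from $a$ and has square $2$, so $-K_{V'}$ is nef and big. By the cone theorem and the base point free theorem, $\Eff(V')$ is rational polyhedral and nef divisors on $V'$ are semiample. The ideal of $a$ pulls back to $(y_1^2,y_2^2,y_3^2)$ at the node of $X_a$, and this ideal becomes invertible on $S_a$. So there is a surjective morphism $S_a\to V'$. Both surfaces have Picard number $4$, and $S_a$ is a Mori dream surface by Lemma \ref{lem:transfer} b) and Theorem \ref{thm:AHL}.

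Now suppose that $a\notin V$. We apply Lemma \ref{lem:transfer} b) and Proposition \ref{prop:Y} to the morphism $\psi\colon S_a\to Y$ of degree $4$. This gives the first assertions of a) and b). As $\mathcal P$ is infinite, $S_a$ is not a Mori dream surface.

The inertia elements fixing $y_1y_2y_3$ are those of the lines $\ell_i$, so the branch curves of $\psi$ are $R_1,R_2,R_3$. The curve over $R\in\mathcal P$ is therefore $\frac12\psi^*R$ in these three cases and $\psi^*R$ otherwise. This completes a).

Each $R\in\mathcal P$ has product $2$ with some $R'\in\mathcal P$. The divisor $\psi^*(R+R')$ is nef of square zero, so it defines a fibration, which contracts $\psi^{-1}(R)$. A fibration contracts only finitely many negative curves, so there are infinitely many fibrations. By the Hodge index theorem only finitely many divisor classes have given square and bounded canonical degree. Hence the genera are unbounded, which completes b).

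For c), let $H=R_1+R_2+R_3$. It is ample, being the pull-back of $-K_V$, and $K_{S_a}.\psi^*R=2H.R$. Let $w$ be the class whose products with $R_1,\dots,R_4$ are $-1,2,2,3$. It lies on the boundary of the positive cone. Stereographic projection from $w$ turns $\mathcal P$ into the bounded Apollonian packing in which the circle of $R$ has curvature $w.R$. Kontorovich and Oh \cite{KO11} proved that, in a bounded Apollonian packing, the number of circles of curvature at most $T$ is asymptotic to a positive constant times $T^\delta$.

It remains to compare $w.R$ with $H.R$. Only finitely many $R\in\mathcal P$ have bounded degree. So every accumulation point $\xi$ of the bounded set $\{R/(H.R)\}$ is nef and isotropic. As $w$ is not nef, it is not proportional to $\xi$, and $w.\xi>0$. By compactness, $w.R/H.R$ lies between two positive constants for all but finitely many $R$. This proves c).
\end{proof}

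\begin{remark}
The surfaces $X_a$ form a flat family of canonical models over a connected base. By simultaneous resolution, all the $S_a$ are deformation equivalent. So one connected component of the moduli space contains both Mori dream surfaces and surfaces with infinitely many negative curves.
\end{remark}

We can now prove Theorem A.

\begin{theorem}
For every $1\leq d\leq6$ there is a minimal surface of general type with $p_g=0$ and $K^2=d$ containing infinitely many negative curves.
\end{theorem}

\begin{proof}
\textbf{The case $d=6$.} Take $S_a$ with $a\notin V$, and apply Proposition \ref{prop:Sa} and Theorem \ref{thm:B}.

\textbf{The cases $d\leq5$.} Let $S\to Y$ be the morphism constructed in Section \ref{sec:quadric} from the column of Table \ref{tab} with this value of $d$. By Proposition \ref{prop:low} the surface $S$ has the required invariants, and Proposition \ref{prop:elliptic} applies to $Y$. So $Y$ has infinitely many negative curves, and by Lemma \ref{lem:transfer} a) so does $S$.
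\end{proof}

\end{document}
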